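\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{An elementary construction of global strong solutions for the one-dimensional compressible Navier-Stokes equations with degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Burtea and Haspot on global strong solutions of the one-dimensional Navier-Stokes system with viscosity $\rho^\alpha$ and pressure $\rho^\gamma$. Their Oleinik-type estimate reduces to a convexity inequality which holds exactly for a difference scheme. The solution can therefore be built from an ordinary differential equation, with no local theory and no blow-up criterion. One differential inequality gives the smoothing of the velocity, and uniqueness follows from monotonicity. The proof covers all $\gamma\geq\alpha>0$. Some time weights in the original statement are too strong for an $L^2$ initial velocity. We obtain the optimal ones, and recover the original ones for an $H^1$ initial velocity.
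\end{abstract}

\section{Introduction}

A viscous barotropic fluid on the real line, with density $\rho(t,x)>0$ and velocity $u(t,x)$, is governed by
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)-\p_x(\rho^\alpha\p_xu)+\p_x\rho^\gamma=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The choice $\alpha=1$, $\gamma=2$ gives the viscous shallow water model. For $\alpha>0$ the viscosity vanishes with the density, and the main question is whether vacuum can appear. The effective velocity, the effective flux and the convective derivative of $u$ are
\[
v=u+\rho^{\alpha-2}\p_x\rho,\qquad F=\rho^\alpha\p_xu-\rho^\gamma+1,\qquad \dot u=\p_tu+u\p_xu .
\]

For constant viscosity, global strong solutions with large data go back to Kanel \cite{Ka}, and Hoff \cite{Ho86,Ho98} treated nonsmooth data. Mellet and Vasseur \cite{MV} excluded vacuum for $\alpha<\frac12$ by means of the Bresch-Desjardins entropy \cite{BD}. Haspot \cite{Ha} reached $\frac12<\alpha\leq1$ by bounding $v$. For $\alpha>1$ and $\alpha\leq\gamma\leq\alpha+1$, Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} obtained global solutions under the condition $\p_xu_0\leq\rho_0^{\gamma-\alpha}$; see also \cite{KV}.

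Burtea and Haspot \cite{BH} removed this condition for $\alpha>\frac12$ and $\gamma\geq\max(1,\alpha)$. They found a quantity, the effective pressure, which bounds $\p_xv$ from above, and then bounded $1/\rho$ by the maximum principle. To turn this into a theorem they use local existence in $H^3$, a blow-up criterion based on Kato-Ponce estimates, two Hoff functionals and the compactness theory of weak solutions. The method has since been adapted to capillary fluids \cite{BH2} and to fluids with friction \cite{Pe}. We know of no other proof of their theorem.

Our purpose is to prove it using only the Cauchy-Lipschitz and Arzel\`a-Ascoli theorems and basic facts on Sobolev spaces. We keep the effective pressure and the maximum principle of \cite{BH}. The rest is replaced by three observations, all made in the Lagrangian mass variable.
\begin{itemize}
\item The condition $\gamma\geq\alpha$ says that $\rho^\gamma$ is a convex function of $\rho^\alpha$, and this is what drives the bound on $\p_xv$. Unlike the chain rule, convexity applies to finite differences. So the bound can be proved directly on an ordinary differential equation, and smooth solutions of \eqref{NS} are never needed.
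\item Because $u$ is bounded in $L^2$, the dissipation in the equation for $F$ absorbs the nonlinear terms at each fixed time. One differential inequality, \eqref{key} below, then does the work of both Hoff functionals.
\item After one integration in time, the viscous stress is a monotone function of the density. This gives uniqueness without a Lipschitz bound on $u$.
\end{itemize}

Several tools are borrowed. The scheme is the classical Lagrangian method of lines, see for instance \cite{Ho86}. Karafyllis and Papageorgiou \cite{KP} showed on a bounded interval that a scheme of this form dissipates the Bresch-Desjardins entropy; for $\alpha>\frac12$ their exclusion of vacuum restricts the size of the data. A discrete one-sided estimate for the porous medium equation appears in \cite{DM}. The parabolic equation for $F$ and energy estimates on it are used in \cite{CDNP,KV}, and our way of closing the estimate is in the spirit of Nash \cite{Na}. The uniqueness proof adapts the $H^{-1}$ method for the porous medium equation \cite{Va}; see \cite{AZ} for earlier uniqueness results on generalized solutions of barotropic flow.

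\section{Main results}

By a \emph{global strong solution} we mean a distributional solution of \eqref{NS} with $\rho>0$ such that, for all $0<\varepsilon<T$,
\begin{equation}\label{class}
\begin{gathered}
\rho,\ 1/\rho\in L^\infty((0,T)\times\R),\qquad (\rho-1,u)\in C([0,T];L^2),\\
\rho-1\in L^\infty(0,T;H^1),\qquad u\in L^2(0,T;H^1)\cap L^\infty(\varepsilon,T;H^2).
\end{gathered}
\end{equation}
The equations then give $\p_t\rho,\p_tu\in L^\infty(\varepsilon,T;L^2)$, and they hold almost everywhere. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$, and $\sigma(t)=\min(1,t)$.

\begin{theorem}\label{main}
Let $\gamma\geq\alpha>0$. Suppose that $\rho_0>0$, that $\rho_0,1/\rho_0\in L^\infty(\R)$, that $\rho_0-1,u_0,v_0\in L^2(\R)$, and that for some $K\geq0$
\begin{equation}\label{K}
v_0(x)-v_0(x')\leq K(x-x')\qquad\text{for }x>x'.
\end{equation}
Then \eqref{NS} has exactly one global strong solution. For all $T,L>0$ it satisfies
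\begin{gather}
C(T)^{-1}\leq\rho\leq C(T)\quad\text{on }[0,T]\times\R,\label{E1}\\
\sup_{0<t\leq T}\Big(\|\rho-1\|_{H^1}+\|u\|+\sigma^{\frac12}\|\p_xu\|\Big)\leq C(T),\label{E2}\\
\int_0^T\Big(\|\p_xu\|^2+\|\p_x\rho\|^2+\sigma\|\dot u\|^2+\sigma^{\frac12}\|\p_xu\|_\infty^2\Big)dt\leq C(T),\label{E3}\\
\sup_{0<t\leq T}\Big(\sigma\big(\|\dot u\|+\|\p_xF\|\big)+\sigma^{\frac34}\|\p_xu\|_\infty\Big)+\int_0^T\sigma^2\|\p_x\dot u\|^2dt\leq C(T),\label{E4}\\
\|v\|_{BV([0,T]\times[-L,L])}\leq C(T,L),\label{E5}
\end{gather}
and, for every $t\geq0$ and almost all $x>x'$,
\begin{equation}\label{E6}
v(t,x)-v(t,x')\leq\Lambda(x-x').
\end{equation}
Apart from their displayed arguments, $C(T)$, $C(T,L)$ and $\Lambda$ depend only on $\alpha,\gamma,K$ and on $\|\rho_0-1\|$, $\|(\rho_0,1/\rho_0)\|_\infty$, $\|u_0\|$, $\|v_0\|$.

If moreover $u_0\in H^1(\R)$, then, with a constant depending also on $\|\p_xu_0\|$,
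\begin{equation}\label{E7}
\sup_{0<t\leq T}\Big(\sigma^{\frac12}\big(\|\dot u\|+\|\p_xF\|\big)+\sigma^{\frac14}\|\p_xu\|_\infty\Big)+\int_0^T\sigma\|\p_x\dot u\|^2dt\leq C(T).
\end{equation}
\end{theorem}

\begin{remark}
The range of exponents contains that of \cite[Theorem 1]{BH}, and the constant in \eqref{E6} does not depend on time. As in \cite{BH}, the hypotheses imply $\rho_0-1\in H^1$, since $\p_x\rho_0=\rho_0^{2-\alpha}(v_0-u_0)$.
\end{remark}

\begin{remark}
Two points of the statement in \cite{BH} (we refer to the arXiv version) have to be corrected. First, \eqref{E4} is stated there with the weights $\sigma^{1/2},\sigma^{1/2},\sigma$ in place of $\sigma,\sigma^{3/4},\sigma^2$. The proof bounds $\int_0^1\!\int\rho\dot u^2$ by a functional which only controls $\int_0^1\!\int\sigma\rho\dot u^2$. Those weights are valid for $u_0\in H^1$ by \eqref{E7}, but they are false in general. Second, $K$ is not listed among the parameters of the constants, although it enters the proof there as it does here. The next result shows that both corrections are necessary.
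\end{remark}

\begin{proposition}\label{sharp}
Let $\gamma\geq\alpha>0$.
\begin{enumerate}
\item[(i)] There are data satisfying the hypotheses of Theorem \ref{main}, with $v_0=0$, for which the left side of \eqref{E4} becomes infinite if any one of the exponents $1,\frac34,2$ of $\sigma$ is lowered.
\item[(ii)] The constants $C(T)$ and $C(T,L)$ cannot both be chosen independent of $K$.
\end{enumerate}
\end{proposition}

Section \ref{proof} contains the proof of Theorem \ref{main}. The Appendix justifies the usual passage to the mass variable and proves Proposition \ref{sharp}.

\section{Proof of Theorem \ref{main}}\label{proof}

We use the specific volume $\tau=1/\rho$ and the mass variable $m$, defined by $dm=\rho\,dx-\rho u\,dt$. Functions keep their names in the new variables. Put
\[
p=\tau^{-\gamma},\qquad \theta=\frac{\tau^{-\alpha}}{\alpha},\qquad a=\tau^{-\alpha-1}=-\theta'(\tau),\qquad \Pi=\int_1^\tau(1-r^{-\gamma})\,dr\geq0 .
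\]
By Proposition \ref{lag} in the Appendix, \eqref{NS} is equivalent to
\begin{equation}\label{L}
\p_t\tau=\p_mu,\qquad \p_tu=\p_mF,\qquad F=a\,\p_mu-p+1,
\end{equation}
and $v=u+\p_m\theta$. The data satisfy $\tau_0-1\in H^1$, $u_0\in L^2$ and, by \eqref{K}, $\p_mv_0\leq K_0:=K\|\tau_0\|_\infty$.

\paragraph{The scheme.}
For $0<h\leq1$, let $V_h$ be the space of $L^2$ functions which are constant on each cell $[jh,(j+1)h)$, $j\in\mathbb Z$. Set
\[
D_\pm g=\pm\frac{g(\cdot\pm h)-g}{h},\qquad \Delta=D_+D_- .
\]
These operators are bounded on $V_h$, the adjoint of $D_+$ is $-D_-$, and for $g\in V_h$
\begin{equation}\label{interp}
\|g\|_\infty^2\leq\|g\|\,\|D_-g\|,\qquad \|D_-g\|^2\leq\|g\|\,\|\Delta g\| .
\end{equation}
The first inequality follows from $2\|g\|_\infty^2\leq\int|D_-(g^2)|$, the second from summation by parts. We replace \eqref{L} by
\begin{equation}\label{S}
\p_t\tau=D_+u,\qquad \p_tu=D_-F,\qquad F=a\,D_+u-p+1 .
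\end{equation}
Since $\p_t\theta=-aD_+u$, the function $v=u+D_-\theta$ satisfies
\begin{equation}\label{Sv}
\p_t\tau=D_+v-\Delta\theta,\qquad \p_tv=-D_-p .
\end{equation}

On each cell, let $u(0)$ be the mean of $u_0$ and let $\tau(0)$ be the value of $\tau_0$ at the right endpoint. Then $\|\tau(0)-\tau_0\|\leq h\|\p_m\tau_0\|$, and $v(0)$ is exactly the cell mean of $v_0$. In particular $\|v(0)\|\leq\|v_0\|$ and $D_+v(0)\leq K_0$.

System \eqref{S} is an ordinary differential equation for $(\tau-1,u)\in V_h^2$. As $V_h\subset L^\infty$, its right side is Lipschitz on bounded sets where $\tau$ stays away from $0$. It thus has a solution on a maximal interval $[0,T_h)$. All constants below are independent of $h$.

\paragraph{Energy, entropy and upper bound for the density.}
Multiply the two equations of \eqref{S} by $1-p$ and $u$, and those of \eqref{Sv} by $1-p$ and $v$. Summation by parts gives
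\[
\frac{d}{dt}\int\Big(\frac{u^2}2+\Pi\Big)=-\int a(D_+u)^2,\qquad
\frac{d}{dt}\int\Big(\frac{v^2}2+\Pi\Big)=-\int D_-p\,D_-\theta\leq0,
\]
where the sign holds because $p$ and $\theta$ both decrease with $\tau$. Hence, for a constant $E$ depending only on the data,
\begin{equation}\label{energy}
\|u\|^2+\|v\|^2+\|D_-\theta\|^2+\int\Pi+\int_0^t\!\!\int a(D_+u)^2\leq E\qquad(0\leq t<T_h).
\end{equation}
At each time the set $S=\{\tau<\frac12\}$ has measure at most $E/\Pi(\frac12)$. Summing $D_-\theta$ from a cell of $S$ leftwards until we leave $S$, we find
\[
\theta\leq\theta(\tfrac12)+\int_S|D_-\theta|\leq\theta(\tfrac12)+(|S|E)^{\frac12}.
\]
Therefore $\tau\geq\tau_*$, with $\tau_*>0$ independent of time.

\subsection{Convexity and uniform estimates for $1/\rho$}

Since $\gamma\geq\alpha$, the pressure $p=(\alpha\theta)^{\gamma/\alpha}$ is a convex function of $\theta$. Its derivative is $b(\tau)=\gamma\tau^{\alpha-\gamma}$, and $0<b\leq b(\tau_*)$. Adding the tangent line inequalities for the two neighbours of a cell gives
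\[
\Delta p\geq b\,\Delta\theta .
\]
By \eqref{Sv}, it follows that
\[
\p_tD_+v=-\Delta p\leq-b\,\Delta\theta=b\,\p_t\tau-b\,D_+v .
\]
Let $y=D_+v-\int_{\tau_*}^\tau b(r)\,dr$. This is the discrete version of the effective pressure of \cite{BH}, normalized so that $y\leq D_+v$. On each cell we have $\p_ty\leq-bD_+v\leq-by$ and $y(0)\leq K_0$. Hence $y\leq K_0$, and
\begin{equation}\label{ole}
D_+v\leq K_0+b(\tau_*)\tau\leq\Lambda\tau,\qquad \Lambda:=\frac{K_0}{\tau_*}+b(\tau_*)>0 .
\end{equation}

We deduce that
\begin{equation}\label{tau}
\tau_*\leq\tau\leq\|\tau_0\|_\infty\,e^{2\Lambda t}.
\end{equation}
Indeed, fix $T<T_h$. The trajectory over $[0,T]$ is compact in $V_h^2$, so $\tau\to1$ as $|m|\to\infty$, uniformly on $[0,T]$. If $e^{-2\Lambda t}\tau$ exceeded $\|\tau_0\|_\infty\geq1$, it would reach its maximum over $[0,T]\times\R$ at a positive time. At that point $\p_t\tau\geq2\Lambda\tau$, and $\Delta\theta\geq0$ because $\theta$ is minimal in $m$. But \eqref{Sv} and \eqref{ole} then give $\p_t\tau\leq\Lambda\tau$, a contradiction.

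On bounded time intervals, \eqref{tau} makes $\Pi$ comparable to $(\tau-1)^2$. So $(\tau-1,u)$ stays bounded in $V_h^2$ by \eqref{energy}, and $T_h=\infty$.

From now on $t\in[0,T]$, and $c,C$ denote positive constants with the same dependence as $C(T)$. We have shown that
\begin{equation}\label{basic}
c\leq\tau\leq C,\qquad \|\tau-1\|+\|D_-\tau\|+\|u\|+\|v\|\leq C,\qquad \int_0^T\big(\|D_+u\|^2+\|F\|^2\big)dt\leq C .
\end{equation}

\subsection{Hoff-type estimates from one inequality}

Write $s=D_+u$, $f_0=\|F\|$, $f_1=\|D_-F\|$ and $f_2=\|\Delta F\|$. Differentiating $F=as-p+1$ in time gives
\begin{equation}\label{F}
\p_tF=a\Delta F+R,\qquad R=a'(\tau)s^2-p'(\tau)s,\qquad \|R\|\leq C(1+\|s\|_\infty)\|s\| .
\end{equation}
Since $u$ is bounded in $L^2$ and $p-1$ in $L^2\cap L^\infty$, we have
\[
c\|s\|^2\leq\int(F+p-1)s=-\int uD_-F+\int(p-1)s\leq Cf_1+C\|s\| .
\]
Together with the first inequality in \eqref{interp}, this yields
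\begin{equation}\label{s}
\|s\|^2+f_0^2\leq C(1+f_1),\qquad \|s\|_\infty^2\leq C(1+f_0f_1)\leq C(1+f_1)^{\frac32}.
\end{equation}
The second inequality in \eqref{interp} gives $f_1^4\leq f_0^2f_2^2\leq C(1+f_1)f_2^2$, so that $1+f_1\leq C(1+f_2)^{2/3}$. Therefore
\[
\|R\|\leq C(1+f_1)^{\frac54}\leq C(1+f_2)^{\frac56}.
\]
Multiplying \eqref{F} by $-\Delta F$, we get $\frac12\frac{d}{dt}f_1^2+cf_2^2\leq C(1+f_2)^{11/6}$. As $\frac{11}6<2$, we conclude that
\begin{equation}\label{key}
\frac{d}{dt}f_1^2+cf_2^2\leq C .
\end{equation}

Multiply \eqref{key} by $t^2$ and use $2tf_1^2\leq2tf_0f_2\leq\frac c2t^2f_2^2+Cf_0^2$. Since $\int_0^Tf_0^2\,dt\leq C$, we obtain
\begin{equation}\label{H1}
\sup_{t\leq T}\,tf_1+\int_0^Tt^2f_2^2\,dt\leq C .
\end{equation}
By \eqref{s}, this gives
\begin{equation}\label{H2}
t^{\frac12}\|s\|+t^{\frac34}\|s\|_\infty\leq C .
\end{equation}
By \eqref{interp}, \eqref{s} and the Cauchy-Schwarz inequality, it also gives, in turn,
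\begin{equation}\label{H3}
\int_0^Ttf_1^2\,dt\leq\int_0^Tf_0\,tf_2\,dt\leq C,\qquad
\int_0^Tt^{\frac12}\|s\|_\infty^2\,dt\leq C+C\int_0^Tf_0\,t^{\frac12}f_1\,dt\leq C .
\end{equation}

For \eqref{E7}, suppose that $u_0\in H^1$. Then $\|s(0)\|\leq\|\p_mu_0\|$, so $f_0(0)$ is bounded. Multiplying \eqref{F} by $F/a$ and using \eqref{H2}, we find
\[
\frac12\frac{d}{dt}\int\frac{F^2}{a}+f_1^2=\int\Big(\frac{FR}{a}-\frac{a'sF^2}{2a^2}\Big)\leq Ct^{-\frac34}(1+f_0^2).
\]
Gronwall's lemma bounds $\sup f_0$ and $\int_0^Tf_1^2\,dt$. We may then multiply \eqref{key} by $t$ instead of $t^2$, and with \eqref{s} we get
\begin{equation}\label{H4}
\sup_{t\leq T}\big(t^{\frac12}f_1+t^{\frac14}\|s\|_\infty\big)+\int_0^Ttf_2^2\,dt\leq C .
\end{equation}

\subsection{Compactness}

We now display the index $h$. By \eqref{basic}, $\|\tau^h(t)-\tau^h(t')\|\leq C|t-t'|^{1/2}$. With \eqref{interp} and the bound on $D_-\tau^h$, this gives
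\[
|\tau^h(t,m)-\tau^h(t',m')|\leq C|t-t'|^{\frac14}+C(|m-m'|+h)^{\frac12}.
\]
Apply the Arzel\`a-Ascoli theorem to the piecewise linear interpolants of $\tau^h$. Along a sequence $h\to0$, we get $\tau^h\to\tau$ locally uniformly on $[0,\infty)\times\R$, and we may assume that $u^h\rightharpoonup u$ in $L^2((0,T)\times\R)$ for all $T$.

Moving $D_\pm$ onto test functions shows that difference quotients converge to derivatives in the sense of distributions. In particular $D_+u^h\rightharpoonup\p_mu$ and $v^h\rightharpoonup v=u+\p_m\theta$ in $L^2((0,T)\times\R)$. Since $F^h$ is affine in $D_+u^h$, with bounded coefficients which converge locally uniformly, we also have $F^h\rightharpoonup F=a\p_mu-p+1$. Thus $(\tau,u)$ solves the Cauchy problem for \eqref{L} with data $(\tau_0,u_0)$. By weak lower semicontinuity, \eqref{basic} and \eqref{H1}--\eqref{H3} hold with $\p_m$ in place of $D_\pm$, and so does \eqref{H4} if $u_0\in H^1$.

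Both $\tau-1$ and $u$ belong to
\begin{equation}\label{emb}
L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2),
\end{equation}
and $\p_mu=(F+p-1)/a\in L^\infty(\varepsilon,T;H^1)$. So the solution is strong. Since $\p_t\p_mu=\p_m^2F\in L^2(\varepsilon,T;L^2)$, the functions $\p_mu$ and $F$ are continuous in $t>0$ with values in $L^2$, and the pointwise in time bounds hold for every $t>0$.

Proposition \ref{lag} now provides a global strong solution of \eqref{NS}, for which
\[
\p_x=\rho\,\p_m,\qquad \dot u=\p_mF,\qquad \p_x\dot u=\rho\,\p_m^2F .
\]
As $\sigma\leq t$, we obtain \eqref{E1}--\eqref{E4} and \eqref{E7}. Finally, \eqref{ole} gives $\p_mv\leq\Lambda\tau$, for every $t$ because $v\in C([0,T];H^{-1})$. Since $\tau\,dm=dx$ at fixed time, this is \eqref{E6}.

\subsection{BV-estimates for the effective velocity}

In this subsection we use the variable $x$. For each $t$, choose $x_\pm$ with $L<\pm x_\pm<L+1$ and $|v(t,x_\pm)|\leq\|v(t)\|$. Since $\Lambda x-v$ is nondecreasing,
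\begin{equation}\label{TV}
|\p_xv(t)|([-L,L])\leq2\Lambda(x_+-x_-)+v(t,x_-)-v(t,x_+)\leq C(1+L).
\end{equation}
Put $q=v-u=\rho^{\alpha-2}\p_x\rho$. Multiplying the mass equation by $\rho^{\alpha-2}$ and differentiating gives
\[
\p_tq+\p_x(uq)=-\p_x(\rho^{\alpha-1}\p_xu)=q\,\p_xu-\rho^{-1}\p_x(\rho^\alpha\p_xu).
\]
Adding $\dot u=\rho^{-1}\p_xF$, we find
\[
\p_tv=-u\,\p_xv-\rho^{-1}\p_x\rho^\gamma ,
\]
where $u\,\p_xv=\p_x(uv)-v\,\p_xu$ is, for each $t>0$, the product of a $C^1$ function and a measure. Now \eqref{TV}, $\int_0^T\|u\|_\infty\,dt\leq C$ and $\|\p_x\rho\|\leq C$ bound the mass of $\p_tv$ on $(0,T)\times[-L,L]$. This proves \eqref{E5}.

\subsection{Uniqueness}

By Proposition \ref{lag}, it suffices to compare two strong solutions of \eqref{L} with the same data on $[0,T]$. Each satisfies $F=-\p_t\theta-p+1$, so the momentum equation integrates to
\[
u=v_0-\p_m\Big(\theta+\int_0^tp\,dt'\Big).
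\]
Denote differences by $\delta$, and let $U=\int_0^t\delta u\,dt'\in C([0,T];H^1)\cap C^1([0,T];L^2)$. Then
\[
\p_mU=\delta\tau,\qquad \p_tU=-\p_m\Big(\delta\theta+\int_0^t\delta p\,dt'\Big).
\]
Both specific volumes stay in a compact subset of $(0,\infty)$. Hence $\delta\theta\,\delta\tau\leq-c(\delta\tau)^2$ and $|\delta p|\leq C|\delta\tau|$, with $c,C$ depending on this subset. Multiplying the equation for $U$ by $U$, we get
\[
\frac12\|U(t)\|^2\leq-c\int_0^t\|\delta\tau\|^2dt'+C\Big(\int_0^t\|\delta\tau\|\,dt'\Big)^2\leq(Ct-c)\int_0^t\|\delta\tau\|^2dt' .
\]
So $U=0$, and the solutions agree, for $t\leq\min(T,c/C)$. Finitely many steps of this length cover $[0,T]$. The proof of Theorem \ref{main} is complete. \hfill$\Box$

\begin{remark}
This includes uniqueness among all distributional solutions of the Cauchy problem which satisfy \eqref{E1}--\eqref{E4}, and hence in the class used in \cite{BH}. Indeed, for such a solution $\rho-1$ and $\rho u$ belong to the space on the left of \eqref{emb}, and $\p_xu=\rho^{-\alpha}(F+\rho^\gamma-1)\in L^\infty(\varepsilon,T;H^1)$. So \eqref{class} holds.
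\end{remark}

\section{Appendix}

We first check that the classical change of variables is valid at our level of regularity. Strong solutions of \eqref{L} are defined by \eqref{class} with $\tau$ in place of $\rho$.

\begin{proposition}\label{lag}
Global strong solutions of \eqref{NS} and of \eqref{L} are in one-to-one correspondence, with $\tau=1/\rho$ and with data related by $m=\int_0^x\rho_0$. Under this correspondence $\p_x$ becomes $\rho\,\p_m$, the operator $\p_t+u\p_x$ becomes $\p_t$, and $dx=\tau\,dm$ at fixed time.
\end{proposition}

\noindent\emph{Proof.} For either system, the unknowns of a strong solution are in $H^1_{loc}((0,\infty)\times\R)$. The inequality $\|g\|_\infty^2\leq\|g\|\|g'\|$ shows that the density is continuous for $t\geq0$ and the velocity for $t>0$. According to which system is given, set
\[
M(t,x)=\int_0^x\rho(t,x')\,dx'-\int_0^t(\rho u)(t',0)\,dt'
\quad\text{or}\quad
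X(t,m)=\int_0^m\tau(t,m')\,dm'+\int_0^tu(t',0)\,dt' .
\]
The mass equation gives $dM=\rho\,dx-\rho u\,dt$, respectively $dX=\tau\,dm+u\,dt$. So $(t,x)\mapsto(t,M)$, respectively $(t,m)\mapsto(t,X)$, is a homeomorphism of $[0,\infty)\times\R$ and a $C^1$ diffeomorphism for $t>0$. It is bi-Lipschitz in space, uniformly for $t\leq T$.

The chain rule in $H^1_{loc}$ gives the stated rules. They turn the equations $(\p_t+u\p_x)\rho=-\rho\p_xu$ and $\rho\dot u=\p_xF$ into \eqref{L} and conversely, and they preserve the bounds in \eqref{class}. Continuity in time with values in $L^2$ is preserved too, by density of $C_c(\R)$ in $L^2$. The two constructions are inverse to each other, since $M$ and $X$ are determined by their differentials and vanish at the origin. \hfill$\Box$

\subsection*{Proof of Proposition \ref{sharp}}

(i) In the mass variable, take
\[
u_0(m)=\frac{\operatorname{sgn}m}{|m|^{1/2}\,\big|\ln|m|\big|}\,\mathbf 1_{\{|m|<1/2\}}\in L^2,\qquad \rho_0(m)^\alpha=1-\alpha\int_{-\infty}^mu_0 .
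\]
Then $\rho_0$ is bounded, $\rho_0\geq1$, $\rho_0=1$ for $|m|\geq\frac12$, and $v_0=0$. We claim that no bound
\begin{equation}\label{no}
\|F(t)\|_\infty\leq Ct^{-\kappa}\quad(0<t<1),\qquad\text{with }0\leq\kappa<\tfrac34,
\end{equation}
can hold. Otherwise $\|\p_mu(t)\|_\infty\leq Ct^{-\kappa}$, and $u_0=u(t)-\p_mH$, where $H=\int_0^tF\,dt'$ satisfies $\|H\|_\infty\leq Ct^{1-\kappa}$. Taking $t=\ell^2$ with $\ell$ small, and using that $u_0$ is odd, we get
\[
\frac{c\,\ell^{1/2}}{|\ln\ell|}\leq\int_0^\ell\big(u_0(m)-u_0(m-\ell)\big)dm\leq\ell^2\|\p_mu(t)\|_\infty+4\|H\|_\infty\leq C\ell^{2-2\kappa}.
\]
This is impossible as $\ell\to0$, since $2-2\kappa>\frac12$.

The claim shows that the exponent $\frac34$ cannot be lowered. For the other two, recall that $\|F\|_\infty^2\leq\|F\|\|\p_mF\|$, and that $\|F\|\leq Ct^{-1/2}$ and $\|\p_mF\|\leq Ct^{-1}$ by Theorem \ref{main}. If $\|\p_mF\|\leq Ct^{-k}$ with $0<k<1$, then \eqref{no} holds with $\kappa=(1+2k)/4$. If $\int_0^1t^k\|\p_t\p_mu\|^2dt<\infty$ with $1<k<2$, then
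\[
\|\p_mu(t)\|\leq\|\p_mu(1)\|+\int_t^1\|\p_t\p_mu\|\,dt'\leq Ct^{\frac{1-k}2}.
\]
The same bound follows for $\|F\|$, and \eqref{no} holds with $\kappa=(1+k)/4$. Both cases are excluded, and so a fortiori are smaller values of $k$.

\medskip
(ii) Suppose that the constants do not depend on $K$. In the mass variable $\p_tv=-\p_mp=-b(v-u)$. With $B=\int_0^tb\,dt'$, this gives
\[
v_0=e^{B(t)}v(t)-\int_0^te^{B}\,b\,u\,dt' .
\]
By \eqref{E1}--\eqref{E3}, $e^{B(t)}$ and the last integral are bounded in $H^1(0,1)$ for $t\leq1$, and $X$ is bounded on $[0,1]^2$. By \eqref{E5} with $L$ large enough, $v(t)$ is bounded in $BV(0,1)$ for some $t\in(0,1)$. Hence $\|v_0\|_{BV(0,1)}$ is bounded in terms of the four norms of the data listed in Theorem \ref{main}. This fails for $\rho_0=1$ and $u_0=v_0=e^{-x^2}\sin nx$ as $n\to\infty$. \hfill$\Box$

\end{document}
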